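\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\DeclareMathOperator{\ICoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\oblv}{\mathsf{oblv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dm}{\mathfrak{D}}
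\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\PQ}{[Q\subseteq P]}

\title{Strong spectral gluing via unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beraldo's strong spectral gluing theorem, which
presents $\ICoh_\cN(\LS_G)$ as a limit indexed by nested pairs of standard
parabolics. The existing proof studies glued Springer fibers through their
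Schubert stratification, by a double induction. We look only at their
geometric points. These form a poset of parabolic subgroups, which is
homotopy equivalent to a poset of unipotent subgroups having a least element.
The argument is uniform in the group and in the nilpotent element, and it does
not use the gluing theorem of Arinkin and Gaitsgory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero, $X$
is a smooth projective connected curve over $k$, and $G$ is a connected
reductive group with a fixed Borel subgroup. We write $\Par$ for the poset of
standard parabolics, $G$ included, and $\LS_P$ for the derived stack of
de Rham $P$-local systems on $X$.

\sssec{}
The spectral side of geometric Langlands is the category $\ICoh_\cN(\LS_G)$
introduced in \cite{AG1}. Arinkin and Gaitsgory \cite{AG2} embedded it into a
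lax limit of simpler categories, one for each $P\in\Par$. Beraldo \cite{Be1}
determined the image. To each pair $Q\subseteq P$ in $\Par$ he attached a full
subcategory
\[
I_{Q,P}:=\ICoh_0\big((\LS_G)^\wedge_{\LS_Q}\big)^{P\text{-}\mathsf{temp}}
\subseteq \ICoh\big((\LS_G)^\wedge_{\LS_Q}\big),
\]
which is a module over a monoidal category $\HH(\LS_G)$. We recall the
definitions in Section~\ref{sec:gluing}. The pairs form a poset
$\Tw=\Tw(\Par)$, in which $\PQ\le[Q'\subseteq P']$ means
$Q\subseteq Q'\subseteq P'\subseteq P$. Our goal is a simpler proof of his
main result, \cite[Theorem 3.3.8]{Be1}.

\begin{thm}[Strong spectral gluing]\label{thm:main}
The gluing functor is an $\HH(\LS_G)$-linear equivalence
\[
\gamma:\ICoh_\cN(\LS_G)\xrightarrow{\ \simeq\ }
\lim_{\PQ\in\Tw^{\mathrm{op}}} I_{Q,P}.
\]
\end{thm}

\ssec{The case of $G=\mathrm{GL}_2$}

A geometric point of $\cN$ is a local system $\sigma$ with a nilpotent
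horizontal section $A$ of $\fg_\sigma$. Let $\Pi$ be the poset of those
parabolic reductions of $\sigma$ whose nilradical contains $A$. It is an
abstract poset, with no scheme structure or topology. We will show that the
theorem follows from the contractibility of all these posets.

For $\mathrm{GL}_2$ this is immediate. If $A=0$, then $\Pi$ has a greatest
element, namely $\sigma$ itself. If $A\neq0$, then $\Pi$ has only one element,
the line $\ker A$.

\ssec{The case of general $G$}

\sssec{}
In higher rank, $\Pi$ need not have a greatest or a least element. For
instance, take $G=\mathrm{GL}_3$, $\sigma$ trivial and $A$ of rank one. Then
$\Pi$ consists of the line $\operatorname{im}A$, the plane $\ker A$, and the
complete flags containing one of the two. It is a tree, made of two stars
with one common leaf.

To treat all cases at once, replace each parabolic by its unipotent radical,
and then allow \emph{all} unipotent subgroups that contain $\exp(A)$ and are
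normalized by the monodromy. The larger poset has a least element, and the
enlargement does not change the homotopy type.

\sssec{}
The proof has three steps.
\begin{itemize}
\item On a chart of $\LS_G$, each $I_{Q,P}$ is cut out by a support condition
(Proposition~\ref{prop:support}). This lets us check the theorem on fibers,
where it concerns $\Dm$-modules on a diagram of projective schemes.
\item Such a diagram glues to $\Vect$ if its sets of geometric points glue to
a contractible space (Proposition~\ref{prop:descent}).
\item In our case that space is the classifying space of $\Pi$, and it is
contractible (Section~\ref{sec:poset}).
\end{itemize}

\ssec{Earlier work}

\sssec{}
The only other proof we know is that of \cite{Be1}, which builds on
\cite{AG2}. The plan of localizing over the space of singularities and
reducing to glued Springer fibers comes from these two papers, and
Proposition~\ref{prop:support} is a variant of results in
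\cite[\S3.2]{AG2} and \cite[\S2.3]{Be1}. There, the reduction uses the crystal
structure on the category of singularities and a shift of grading. The
Springer fibers are then treated by separating the case $A=0$, by an induction
on Levi subgroups through an auxiliary glued space, and by a second induction
on Schubert strata relative to the Jacobson--Morozov parabolic. The last
induction needs excision and the Weyl group combinatorics of \cite[\S8]{AG2}.

None of these ingredients is used here. From \cite{Be1} we take only the
formulation of the theorem, and from \cite{AG2} only the definition and the
generators of $\ICoh_0$.

\sssec{}
Two further ideas are borrowed. Proposition~\ref{prop:descent} is a special
case of the generalized hyperdescent theorem of Tao and Travkin
\cite[Theorem 4.3.1]{TT}. They used it, with the contractibility of
Bruhat--Tits buildings and of fixed subcomplexes, to avoid cell-by-cell
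arguments for loop groups and affine Springer maps. We give a direct proof of
the case we need, with no hypercovers; it uses a reduction to homology by the
projection formula, which \cite{TT} credits to Gaitsgory.

The comparison of posets in Section~\ref{ssec:unipotent} is the argument of
Bouc \cite{Bo} for radical $p$-subgroups of finite groups, based on Quillen's
methods \cite{Qu2}. Our contribution is the observation that it applies to
glued Springer fibers, together with the direct route from there to
Theorem~\ref{thm:main}.

\ssec{Conventions}

We use the formalism of $\ICoh$ and $\Dm$-modules of \cite{Ga1,GR}. DG
categories and their subcategories are cocomplete, and generation is under
colimits and shifts. Grading is cohomological. The letters $K,L,L'$ denote
algebraically closed extensions of $k$, and $\Dm$-modules on a $K$-scheme are
taken relative to $K$.

On quasi-smooth stacks and their formal completions, we regard $\QCoh$ as a
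full subcategory of $\ICoh$ through $\Upsilon=-\otimes\omega$. The embedding
$\Xi$ preferred in \cite{Be1} has the same image. Sheaves on the completion
along a closed subset are identified with sheaves supported on that subset.

\ssec{Organization of the paper}

Section~\ref{sec:ci} collects what we need about singular support.
Section~\ref{sec:gluing} restates the theorem as a colimit formula.
Section~\ref{sec:reduction} carries out the first two steps of the proof, and
Section~\ref{sec:poset} the third.

\section{Supports on complete intersections}\label{sec:ci}

We recall three facts from \cite{AG1} and use them to compute the fibers of
categories defined by support conditions.

\ssec{Singular support}

For a quasi-smooth scheme $Y$ and a closed conical subset
$M\subseteq\Sing(Y)$, let $\ICoh_M(Y)$ be the category of objects with
singular support in $M$.

\begin{itemize}
\item[(S1)] Membership in $\ICoh_M(Y)$ is Zariski local, and its objects are
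supported on the image of $M$ in $Y$. If $M$ is the zero section over a closed
subset of $Y$, then $\ICoh_M(Y)$ consists of the quasi-coherent sheaves
supported on that subset \cite[\S4]{AG1}.

\item[(S2)] Let $f:Y_1\to Y_2$ be a map of quasi-smooth schemes, with
codifferential $\Sing(f):Y_1\times_{Y_2}\Sing(Y_2)\to\Sing(Y_1)$. If
$\Sing(f)^{-1}(M_1)=Y_1\times_{Y_2}M_2$ as sets, then $f_*$ and $f^!$ restrict
to functors $\ICoh_{M_1}(Y_1)\rightleftarrows\ICoh_{M_2}(Y_2)$
\cite[Proposition 7.1.3]{AG1}.

\item[(S3)] Zariski locally, $Y$ is a \emph{global complete intersection}
$U\times_V\pt$, with $U$ smooth affine and $V$ a vector space. In that case
$\Sing(Y)$ is closed in $W:=U\times V^*$. Put $T:=W/\Gm$. Then $\QCoh(T)$ acts
on $\ICoh(Y)$, and $\ICoh_M(Y)$ consists of the objects supported on $M/\Gm$
for this action \cite[\S5.4, Corollary 5.4.7]{AG1}.
\end{itemize}

The action in (S3) combines tensoring by $\QCoh(U)$ with convolution by
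$\pt\times_V\pt$. So, for $U'$ smooth affine, the corresponding action on
$\ICoh(Y\times U')\simeq\ICoh(Y)\otimes\QCoh(U')$ is the product action.

\ssec{Passing to fibers}

Fix a global complete intersection $Y$, and put $\cC:=\ICoh(Y)$. For a
$\QCoh(T)$-module category $\cA$ and a point $t\in W(K)$, set
$\cA_t:=\Vect_K\otimes_{\QCoh(T)}\cA$.

\begin{lem}\label{lem:fibers}
Let $\phi:\cA\to\cB$ be a $\QCoh(T)$-linear functor with a continuous right
adjoint. If $\phi_t$ is an equivalence for all $K$ and all $t\in W(K)$, then
$\phi$ is an equivalence.
\end{lem}

\begin{proof}
Since $\QCoh(T)$ is rigid, the right adjoint is linear, and the adjunction
passes to fibers. Let $c$ be the cone of the unit or of the counit, evaluated
on some object. Its image in every fiber is zero. The maps
$t:\Spec K\to T$ are affine, so $t_*K\otimes c=0$ for all $t$. As $W$ is a
Noetherian affine scheme, its residue fields generate $\QCoh(W)$ \cite{Ne},
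and so do their algebraic closures. Hence the direct image of $\cO_W$ to $T$
annihilates $c$. That direct image has $\cO_T$ as a summand, so $c=0$.
\end{proof}

\sssec{}
Let $F$ be a smooth projective variety, and let
$M\subseteq\Sing(Y)\times F$ be closed and conical. The category
$\ICoh(Y\times F_\dR)=\cC\otimes\Dm(F)$ is a module over
$\QCoh(T\times F_\dR)=\QCoh(T)\otimes\Dm(F)$. Let $j$ be the open embedding
into $T\times F_\dR$ complementary to $M/\Gm$, and put
$e_M:=\fib(\cO\to j_*\cO)$. This object is idempotent, and its formation
commutes with pullback. Define
\[
\cC_M:=\{\cF\in\cC\otimes\Dm(F)\;:\;e_M\otimes\cF\to\cF
\text{ is an isomorphism}\}.
\]
The inclusion of $\cC_M$ has the continuous right adjoint $e_M\otimes-$.
For $F=\pt$ we have $\cC_M=\ICoh_M(Y)$ by (S3).

\begin{lem}\label{lem:CM}
\leavevmode
\begin{enumerate}
\item[(a)] The adjunction
$\ind:\ICoh(Y\times F)\rightleftarrows\cC\otimes\Dm(F):\oblv$ restricts to
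$\ICoh_M(Y\times F)\rightleftarrows\cC_M$.
\item[(b)] If $\rho:F\to F'$ sends $M$ into $M'$, then $\id\otimes\rho_*$
restricts to a $\QCoh(T)$-linear functor $\cC_M\to\cC_{M'}$ with a continuous
right adjoint.
\item[(c)] For $t\in W(K)$, let $M_t\subseteq F_K$ be the fiber of $M$. Then
$(\cC_M)_t=\cC_t\otimes_K\Dm(M_t)$ as full subcategories of
$\cC_t\otimes_K\Dm(F_K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both functors act on the second tensor factor, where they are
$\Dm(F)$-linear. So they commute with $e_M\otimes-$. By (S3), applied over
affine open subsets of $F$, the image of $e_M\otimes-$ in $\ICoh(Y\times F)$
is $\ICoh_M(Y\times F)$.

(b) The first claim follows from the projection formula, since the pullback
of $e_{M'}$ acts as the identity on $\cC_M$. The right adjoint is
$e_M\otimes\rho^!(-)$.

(c) The image of an idempotent commutes with tensor products of categories.
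The pullback of $e_M$ to $\Dm(F_K)$ is the idempotent of $M_t$, whose image is
$\Dm(M_t)$ by Kashiwara's lemma.
\end{proof}

\section{The gluing functor}\label{sec:gluing}

We recall the terms of Theorem~\ref{thm:main} and pass to left adjoints. From
now on, $Z:=\LS_G$ and $Z_P:=\LS_P$. The maps $Z_Q\to Z_P$ are schematic and
proper \cite[\S13.2]{AG1}.

\ssec{The categories $I_{Q,P}$}

\sssec{}
For a map $\cX\to\cY$ of quasi-smooth stacks, put
$\cY^\wedge_\cX:=\cY\times_{\cY_\dR}\cX_\dR$. The category
$\ICoh_0(\cY^\wedge_\cX)$ consists of the ind-coherent sheaves whose
$!$-pullback to $\cX$ is quasi-coherent. It contains $\QCoh(\cY^\wedge_\cX)$,
and it is generated by the direct image of $\QCoh(\cX)$ \cite[\S3.2]{AG2}. Set
\[
\HH(\cY):=\ICoh_0\big((\cY\times\cY)^\wedge_\cY\big),\qquad
\HH_{Z\leftarrow Z_P}:=\ICoh_0\big((Z\times Z_P)^\wedge_{Z_P}\big).
\]
By \cite{Be2}, convolution gives an equivalence
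\[
\HH_{Z\leftarrow Z_P}\underset{\HH(Z_P)}\otimes
\ICoh_0\big((Z_P)^\wedge_{Z_Q}\big)\simeq\ICoh_0(Z^\wedge_{Z_Q}).
\]
By definition, $I_{Q,P}$ is the full subcategory obtained on replacing the
second tensor factor by $\QCoh((Z_P)^\wedge_{Z_Q})$. We need only the
following description of it.

\begin{lem}\label{lem:generators}
Let $\pi:(Z_P)^\wedge_{Z_Q}\to Z^\wedge_{Z_Q}$ be the natural map. Then
$I_{Q,P}$ is generated by $\pi_*\QCoh((Z_P)^\wedge_{Z_Q})$.
\end{lem}

\begin{proof}
A tensor product of categories is generated by pure tensors. The category
$\HH_{Z\leftarrow Z_P}$ is generated by the direct images of objects
$E\in\QCoh(Z_P)$ along the graph $Z_P\to(Z\times Z_P)^\wedge_{Z_P}$. By base
change and the projection formula, convolution with such a kernel is
$\cF\mapsto\pi_*(E\otimes\cF)$.
\end{proof}

\ssec{The theorem as a colimit formula}

\sssec{}
For $\PQ\le[Q'\subseteq P']$, the transition functor $I_{Q',P'}\to I_{Q,P}$ in
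Theorem~\ref{thm:main} is the $!$-pullback along
$Z^\wedge_{Z_Q}\to Z^\wedge_{Z_{Q'}}$, followed by the right adjoint to the
inclusion of $I_{Q,P}$. The components of $\gamma$ are defined in the same way
from $Z^\wedge_{Z_Q}\to Z$. By properness, these pullbacks are right adjoint
to direct images. We will prove the following.

\begin{thm}\label{thm:colim}
Direct image sends $I_{Q,P}$ into $\ICoh_\cN(Z)$, and into $I_{Q',P'}$
whenever $\PQ\le[Q'\subseteq P']$. The resulting functor
\[
\beta:\colim_{\PQ\in\Tw}I_{Q,P}\longrightarrow\ICoh_\cN(Z)
\]
is an equivalence.
\end{thm}

\sssec{}
The diagram here consists of full subcategories of the terms of
$\PQ\mapsto\ICoh(Z^\wedge_{Z_Q})$, so it requires no further coherence data.
A colimit of DG categories is the limit along the right adjoints
\cite[Corollary 5.5.3.4, Theorem 5.5.3.18]{Lu}. Thus the source of $\beta$ is
the target of $\gamma$, and $\gamma$ is right adjoint to $\beta$. Convolution
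with $\HH(Z)$ commutes with direct images, so $\beta$ is $\HH(Z)$-linear.
Hence Theorem~\ref{thm:colim} implies Theorem~\ref{thm:main}.

\section{Reduction to geometric points}\label{sec:reduction}

We first reduce Theorem~\ref{thm:colim} to a statement about $\Dm$-modules on
Springer fibers, and then to a statement about their points.

\ssec{From ind-coherent sheaves to Springer fibers}

\sssec{}
Fix $x\in X(k)$. Choose a smooth cover of $Z$ by finitely many global complete
intersections $Y$, on each of which the fiber at $x$ of the universal
$G$-bundle is trivialized. Put $Y_P:=Y\times_Z Z_P$.

The stack $Z$ is quasi-compact and quasi-smooth, with affine diagonal
\cite[\S10]{AG1}. It is therefore $1$-affine \cite[Theorem 2.2.6]{Ga2}: module
categories over $\QCoh(Z)$ are the same as sheaves of categories on $Z$, and
these satisfy smooth descent. So both assertions of Theorem~\ref{thm:colim}
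may be checked after applying $\QCoh(Y)\otimes_{\QCoh(Z)}-$ for each $Y$.

This operation amounts to taking modules over the direct image of $\cO_Y$. It
preserves colimits and full embeddings. By smooth base change
(\cite[\S7.5]{Ga1}, \cite[\S8]{AG1}), it replaces $Z,Z_P,Z_Q$ by $Y,Y_P,Y_Q$
in all the categories of sheaves and direct images above. In particular,
$\ICoh_\cN(Z)$ becomes $\ICoh_N(Y)$, where $N:=Y\times_Z\cN$. By
Lemma~\ref{lem:generators}, $I_{Q,P}$ becomes the subcategory
$I_{Q,P}(Y)\subseteq\ICoh(Y^\wedge_{Y_Q})$ generated by
$\pi_*\QCoh((Y_P)^\wedge_{Y_Q})$. We fix one $Y$ and use the notation of
Section~\ref{sec:ci}.

\sssec{}
Evaluation at $x$ gives a map $Y_Q\to Y\times G/Q$. It is proper. It is also a
monomorphism on classical schemes, because a horizontal reduction is
determined by its value at $x$. So it is a closed embedding, and
$Y^\wedge_{Y_Q}$ is the completion of $Y\times(G/Q)_\dR$ along $Y_Q$. Thus
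\[
\ICoh(Y^\wedge_{Y_Q})\subseteq\cC\otimes\Dm(G/Q)
\]
is the subcategory of objects supported on $Y_Q$. The direct images in
Theorem~\ref{thm:colim} become those along $G/Q\to G/Q'$ and $G/Q\to\pt$.

Identify $\fg^*$ with $\fg$ by a nondegenerate invariant form. Then $\Sing(Z)$
classifies pairs $(\sigma,A)$, where $A$ is a horizontal section of
$\fg_\sigma$, and $\cN$ is the locus where $A$ is nilpotent. The
codifferential of $Z_P\to Z$ is induced by $\fg^*\to\fp^*$, whose kernel is
the nilradical $\fu_P$ \cite[\S\S10, 11, 13]{AG1}. Let
\[
N_{Q,P}\subseteq\Sing(Y)\times G/Q
\]
be the closed conical subset of those $(y,A,\sigma_Q)$ for which $\sigma_Q$ is
a point of $Y_Q$ over $y$ and $A$ is a section of $(\fu_P)_{\sigma_Q}$.

\begin{prop}\label{prop:support}
We have $I_{Q,P}(Y)=\cC_{N_{Q,P}}$ inside $\cC\otimes\Dm(G/Q)$.
\end{prop}

\begin{proof}
Put $Y':=Y_P\times_{G/P}G/Q$. It is a Zariski locally trivial $P/Q$-bundle
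over $Y_P$, and there are closed embeddings
$Y_Q\subseteq Y'\subseteq Y\times G/Q$. Consider the commutative square
\[
\begin{CD}
(Y')^\wedge_{Y_Q} @>{i}>> (Y\times G/Q)^\wedge_{Y_Q}\\
@V{q}VV @VV{r}V\\
(Y_P)^\wedge_{Y_Q} @>{\pi}>> Y^\wedge_{Y_Q}.
\end{CD}
\]
Each arrow $f$ is a nil-isomorphism, so $f^!$ is conservative and has the left
adjoint $f_*$ \cite[Vol.~II, Chapter 3]{GR}. Consequently, whenever
$(f_*,f^!)$ restricts to an adjunction $\cA\rightleftarrows\cB$ between
subcategories, $f_*\cA$ generates $\cB$. This happens in the following three
cases:
\begin{align*}
q:&\quad \QCoh\big((Y')^\wedge_{Y_Q}\big)\rightleftarrows
\QCoh\big((Y_P)^\wedge_{Y_Q}\big),\\
i:&\quad \QCoh\big((Y')^\wedge_{Y_Q}\big)\rightleftarrows
\ICoh_{N_{Q,P}}(Y\times G/Q),\\
r:&\quad \ICoh_{N_{Q,P}}(Y\times G/Q)\rightleftarrows\cC_{N_{Q,P}}.
\end{align*}

For $q$, work over an open $O\subseteq Y_P$ that trivializes the bundle. There
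$(q_*,q^!)$ is the adjunction
\[
\id\otimes\ind:\ICoh(O)\otimes\ICoh(P/Q)\rightleftarrows
\ICoh(O)\otimes\Dm(P/Q):\id\otimes\oblv,
\]
restricted to objects supported on $Y_Q$. On either side, being quasi-coherent
means lying in $\QCoh(O)\otimes(-)$, and both functors preserve this.

For $i$, note that $Y'\to Y_P$ and $Y\times G/Q\to Y$ are smooth. So the
codifferential of $Y'\to Y\times G/Q$ is pulled back from that of $Z_P\to Z$.
The preimage of the zero section over $Y_Q$ is therefore $N_{Q,P}$, and (S1)
and (S2) apply.

For $r$, the claim is Lemma~\ref{lem:CM}(a).

Since $\pi_*q_*=r_*i_*$, the image of $\QCoh((Y')^\wedge_{Y_Q})$ under this
functor generates both $I_{Q,P}(Y)$ and $\cC_{N_{Q,P}}$.
\end{proof}

\sssec{}
If $Q\subseteq Q'\subseteq P'\subseteq P$, then $\fu_P\subseteq\fu_{P'}$, so
$N_{Q,P}$ maps into $N_{Q',P'}$. It also maps into $N$. By
Lemma~\ref{lem:CM}(b), this proves the first assertion of
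Theorem~\ref{thm:colim}. Moreover, the base change of $\beta$ is the
$\QCoh(T)$-linear functor
\[
\beta_Y:\colim_{\PQ\in\Tw}\cC_{N_{Q,P}}\longrightarrow\cC_N.
\]
It has a continuous right adjoint, because all the transition functors and all
its components do. By Lemma~\ref{lem:fibers}, it suffices to examine its fiber
at each $t\in W(K)$.

If $t\notin N$, both sides have zero fiber by Lemma~\ref{lem:CM}(c). If
$t\in N(K)$, let $\Spr_{Q,P}\subseteq(G/Q)_K$ be the fiber of $N_{Q,P}$ over
$t$, with its reduced structure. By the same lemma, $(\beta_Y)_t$ is the
tensor product of $\id_{\cC_t}$ with the direct image functor
\begin{equation}\label{eq:springer}
\colim_{\PQ\in\Tw}\Dm(\Spr_{Q,P})\longrightarrow\Vect_K.
\end{equation}
It remains to prove that \eqref{eq:springer} is an equivalence.

\ssec{From $\Dm$-modules to points}

The following criterion is a special case of \cite[Theorem 4.3.1]{TT}. We
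include a proof.

\begin{prop}\label{prop:descent}
Let $a\mapsto S_a$ be a small diagram of proper $K$-schemes. Suppose that the
homotopy colimit of the sets $S_a(L)$ is contractible for every
$L\supseteq K$. Then the direct image functor
$\colim_a\Dm(S_a)\to\Vect_K$ is an equivalence.
\end{prop}

\sssec{}
For a $K$-scheme $S$ of finite type, $E\in\Dm(S)$ and $s\in S(L)$, let
$E_s\in\Vect_L$ be obtained by extending scalars to $L$ and taking the
$!$-fiber at $s$. We call these the \emph{geometric fibers} of $E$.

\begin{lem}\label{lem:connective}
If all geometric fibers of $E$ lie in degrees $\le n$, then so does
$\Gamma_\dR(S,E)$. If they all vanish, then $E=0$.
\end{lem}

\begin{proof}
We may assume that $S$ is reduced, and we use Noetherian induction. Let $\eta$
be a generic point of $S$, of dimension $d$. Let $O$ run over its smooth
connected affine open neighborhoods. View $E|_O$ as a complex of left
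$D$-modules, normalized so that $\omega_O$ corresponds to $\cO_O$. Its generic
stalk $E_\eta$ becomes a geometric fiber after a field extension, so it lies
in degrees $\le n$. In the triangle
\[
\colim_O\Gamma_\dR(S\setminus O,E)\longrightarrow\Gamma_\dR(S,E)
\longrightarrow\colim_O\Gamma_\dR(O,E),
\]
where restrictions are $!$-pullbacks, the first term lies in degrees $\le n$
by induction. The third is the shifted de Rham complex of $E_\eta$. It has a
finite filtration with quotients
$\Omega^j_{K(\eta)/K}\otimes E_\eta[2d-j]$ for $0\le j\le d$, so it too lies
in degrees $\le n$.

If all fibers vanish, then $E$ restricts to zero on every $S\setminus O$ by
induction. So $E$ is the direct image of $E|_O$ for every $O$. Its complex of
sections over $O$ is then independent of $O$, hence equal to $E_\eta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $\mathsf P_K$ be the $\infty$-category of presheaves of spaces on proper
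$K$-schemes. Extend the functors $S\mapsto S(L)$ and
$S\mapsto C(S):=\Gamma_\dR(S,\omega_S)$ to $\mathsf P_K$ so that they preserve
colimits. The first extension also preserves finite limits
\cite[Proposition 6.1.5.2]{Lu}. Extend $S\mapsto\Dm(S)$, with $!$-pullbacks,
so that it takes colimits to limits. Put
$\widetilde C(\cS):=\fib(C(\cS)\to K)$.

Call $\cS\in\mathsf P_K$ \emph{pointwise contractible} if $\cS(L)$ is
contractible for all $L\supseteq K$. The presheaf $\colim_aS_a$ has this
property. Passing to right adjoints, it suffices to show that the pullback
$p^!:\Vect_K\to\Dm(\cS)$ is an equivalence for every pointwise contractible
$\cS$.

\smallskip\noindent\emph{Step 1.}
Choose a point $o:\pt\to\cS$. For each map $S\to\cS$ from a proper scheme, put
$\cP_S:=S\times_\cS\pt$, with projection $g:\cP_S\to S$. Colimits of
presheaves commute with base change, so
\begin{equation}\label{eq:universal}
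\cS=\colim_{S\to\cS}S,\qquad \pt=\colim_{S\to\cS}\cP_S.
\end{equation}
Write $\cP_S$ as a colimit of proper schemes $g_b:S_b\to S$, and set
\[
E^S:=\fib\Big(\colim_b\,(g_b)_*\omega_{S_b}\to\omega_S\Big)\in\Dm(S).
\]
This object has three properties.
\begin{enumerate}
\item[(i)] If $E^S=0$, then $g^!:\Dm(S)\to\Dm(\cP_S)$ is fully faithful.
Indeed, $g^!$ has the left adjoint $\{\cF_b\}\mapsto\colim_b(g_b)_*\cF_b$. By
the projection formula, the fiber of the counit at $\cF$ is
$\cF\otimes^!E^S$.
\item[(ii)] $\Gamma_\dR(S,E^S)=\fib(C(\cP_S)\to C(S))$.
\item[(iii)] Every geometric fiber of $E^S$ is $\widetilde C$ of a pointwise
contractible presheaf. Indeed, for $s\in S(L)$, proper base change gives
$(E^S)_s=\widetilde C(\cS')$, where $\cS':=\colim_b(S_b)_s\in\mathsf P_L$.
The space $\cS'(L')$ is the fiber over $s$ of $\cP_S(L')\to S(L')$. This map
is an equivalence, being a base change of $\pt\to\cS(L')$.
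\end{enumerate}

\smallskip\noindent\emph{Step 2.}
We claim that $\widetilde C(\cS)=0$ for all $K$ and all pointwise contractible
$\cS\in\mathsf P_K$. Each $C(\cS)$ lies in degrees $\le0$, so all the
complexes $\widetilde C(\cS)$ lie in degrees $\le1$. Suppose that they all lie
in degrees $\le n$. By (iii) and Lemma~\ref{lem:connective}, so do the
complexes in (ii). Their colimit over $S\to\cS$ is, by \eqref{eq:universal},
\[
\fib\big(K\xrightarrow{\,o_*\,}C(\cS)\big)\simeq\widetilde C(\cS)[-1].
\]
Hence all the $\widetilde C(\cS)$ lie in degrees $\le n-1$. The claim follows
by descending induction.

\smallskip\noindent\emph{Step 3.}
By Step 2, (iii) and Lemma~\ref{lem:connective}, every $E^S$ is zero. By (i)
and \eqref{eq:universal}, the functor $o^!:\Dm(\cS)\to\Vect_K$ is a limit of
fully faithful functors, so it is fully faithful. Since $o^!p^!=\id$, both
$o^!$ and $p^!$ are equivalences.
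\end{proof}

\section{Contractibility of a poset of parabolics}\label{sec:poset}

To finish, we check the hypothesis of Proposition~\ref{prop:descent} for the
diagram $\PQ\mapsto\Spr_{Q,P}$. Fix $L\supseteq K$, and extend all scalars
to $L$.

\ssec{Points of Springer fibers}

\sssec{}
The point $t$ gives a local system $\sigma$ on $X_L$, trivialized at $x$, and
a nilpotent horizontal section $A$ of $\fg_\sigma$. Let $H\subseteq G$ be the
monodromy group of $\sigma$. This is the image in $G$ of the Tannakian
fundamental group of vector bundles with connection on $X_L$, based at $x$. By
Tannaka duality \cite{DM}, evaluation at $x$ identifies horizontal sections of
$\fg_\sigma$ with $\fg^H$, and horizontal $Q$-reductions of $\sigma$ with
$(G/Q)^H$. We thus regard $A$ as a nilpotent element of $\fg^H$. A horizontal
section lies in a sub-local system as soon as its value at $x$ does, so
\[
\Spr_{Q,P}(L)=\{gQ\;:\;H\subseteq gQg^{-1},\ A\in\Ad_g\fu_P\}.
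\]
Let $\Pi$ be the poset of \emph{all} parabolic subgroups $P\subseteq G$,
standard or not, such that $H\subseteq P$ and $A\in\fu_P$.

\begin{lem}\label{lem:points}
The homotopy colimit of the sets $\Spr_{Q,P}(L)$ over $\Tw$ is homotopy
equivalent to the classifying space of $\Pi$.
\end{lem}

\begin{proof}
The homotopy colimit of a diagram of sets is the classifying space of its
category of elements. Send an element $(\PQ,gQ)$ to the pair
$[gQg^{-1}\subseteq gPg^{-1}]$. Both members of this pair lie in $\Pi$,
because $Q\subseteq P$ and $\fu_P\subseteq\fu_Q$. Every chain of parabolics is
conjugate to a unique standard chain, and parabolics are self-normalizing. So
we obtain an isomorphism from the category of elements to the poset $\Tw(\Pi)$
of nested pairs in $\Pi$. The nerve of $\Tw(\Pi)$ is the edgewise subdivision
of the nerve of $\Pi$.
\end{proof}

\ssec{Unipotent subgroups}\label{ssec:unipotent}

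\sssec{}
We use two classical results.
\begin{itemize}
\item If a closed unipotent subgroup $J\subseteq G$ equals the unipotent
radical of $N_G(J)$, then $N_G(J)$ is parabolic. This is the theorem of
Morozov, Weisfeiler \cite{We} and Borel--Tits \cite{BT}; see
\cite[\S30.3]{Hu}.
\item An inclusion of posets $\cU'\subseteq\cU$ is a homotopy equivalence if
$\{J'\in\cU':J'\ge J\}$ is contractible for every $J\in\cU$. This is a case of
Quillen's Theorem~A \cite{Qu1}.
\end{itemize}
Recall also that unipotent groups are connected in characteristic zero.

\begin{thm}\label{thm:poset}
For any subgroup $H\subseteq G$ and any nilpotent $A\in\fg^H$, the poset $\Pi$
is contractible.
\end{thm}

\begin{proof}
Let $\cU$ be the poset of closed unipotent subgroups $J\subseteq G$ that are
normalized by $H$ and satisfy $A\in\operatorname{Lie}(J)$. It is contractible,
since it has the least element $\exp(L\cdot A)$. Let $\cR\subseteq\cU$ consist
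of the unipotent radicals of parabolics. A parabolic is the normalizer of its
unipotent radical, so $P\mapsto R_u(P)$ is an anti-isomorphism $\Pi\to\cR$. We
show, following Bouc, that $\cR\subseteq\cU$ is a homotopy equivalence.

Let $J\in\cU\setminus\cR$, and put $J^+:=R_u(N_G(J))$. This group contains $J$
and is normalized by $H$, so it belongs to $\cU$. It is strictly larger than
$J$, by the first result above. Now let $J'\in\cU$ be any group strictly
larger than $J$. Since $J'$ is nilpotent, $N_{J'}(J)$ is strictly larger
than $J$. It normalizes $J^+$, so the product $N_{J'}(J)\,J^+$ is a closed
unipotent subgroup. Both groups are normalized by $H$. The inclusions
\[
J'\ \supseteq\ N_{J'}(J)\ \subseteq\ N_{J'}(J)\,J^+\ \supseteq\ J^+
\]
connect the identity of $\cU_{>J}$ to a constant map, through order-preserving
self-maps. Hence $\cU_{>J}$ is contractible.

Put $\cU_d:=\cR\cup\{J\in\cU:\dim J\ge d\}$. Then $\cU_0=\cU$, and $\cU_d=\cR$
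for $d>\dim G$. For $J\in\cU_d$, consider the poset
$\{J'\in\cU_{d+1}:J'\supseteq J\}$. If $J\in\cU_{d+1}$, it has the least
element $J$. Otherwise $J\notin\cR$ and $\dim J=d$, and it equals $\cU_{>J}$.
In both cases it is contractible, so each inclusion $\cU_{d+1}\subseteq\cU_d$
is a homotopy equivalence.
\end{proof}

\sssec{}
By Lemma~\ref{lem:points} and Theorem~\ref{thm:poset},
Proposition~\ref{prop:descent} applies to the diagram $\Spr_{Q,P}$. So
\eqref{eq:springer} is an equivalence. This proves Theorem~\ref{thm:colim},
and with it Theorem~\ref{thm:main}. \qed

\end{document}
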